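\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\ord}{\mathbf{Ord}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Dz}{Dz}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{The three-space problem for the Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which triples of ordinals occur as the Szlenk indices of a Banach space $X$, a subspace $Y$, and the quotient $X/Y$, and we realize each such triple with $X$ reflexive. As a consequence, for $\xi>0$ the condition $\Sz(\cdot)\leqslant\omega^\xi$ is a three-space property if and only if $\xi$ is a power of $\omega$. We also determine the short exact sequences which exist between spaces of continuous functions on countable compact spaces. For example, $C([0,\omega^{\omega^2}])$ is a twisted sum of $C([0,\omega^\omega])$ with itself.
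\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Szlenk index was introduced in \cite{Sz} to prove that no separable reflexive space contains copies of all the others. It has since become the standard ordinal measure of the Asplund property. It detects the existence of asymptotically uniformly smooth renormings, and it determines the isomorphism class of $C(K)$ for countable compact $K$ (see \cite{L2}). The index does not increase on passing to a subspace or a quotient, and $\Sz(Y\oplus Z)=\max\{\Sz(Y),\Sz(Z)\}$. The three-space problem asks what becomes of this formula when $Y$ is not complemented. Is $\Sz(X)=\max\{\Sz(Y),\Sz(X/Y)\}$ for every closed subspace $Y$ of $X$? If not, how large can $\Sz(X)$ be?

Lancien \cite{L1} showed that having countable Szlenk index is a three-space property. Brooker and Lancien \cite{BL} proved the same for the condition $\Sz(\cdot)\leqslant\omega$, by bounding the $\varepsilon$-indices of $X$ by products of those of $X/Y$ and $Y$. Such product bounds also show that $\Sz(\cdot)\leqslant\omega^{\omega^\xi}$ is a three-space property for every $\xi$ (see also \cite{C2}). Finer results for spaces of index $\omega$ are in \cite{CFL}. Between the ordinals $\omega^{\omega^\xi}$, the product bounds leave a gap. Already when $\Sz(Y)=\Sz(X/Y)=\omega^2$, they allow $\Sz(X)$ to be either $\omega^2$ or $\omega^3$. To our knowledge, no example was known in which $\Sz(X)$ exceeds both $\Sz(Y)$ and $\Sz(X/Y)$.

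We solve the problem for all ordinals. Suppose that each of $\omega^\alpha,\omega^\beta,\omega^\gamma$ is the Szlenk index of some infinite dimensional space. We prove in Theorem \ref{main} that there are spaces $Y\subset X$ with
$$\Sz(X/Y)=\omega^\alpha,\qquad \Sz(Y)=\omega^\beta,\qquad \Sz(X)=\omega^\gamma$$
if and only if
$$\max\{\alpha,\beta\}\leqslant\gamma\leqslant\sup_{a<\alpha}\,(a+\beta).$$
Moreover, $X$ can be chosen reflexive, and separable if $\gamma$ is countable. The necessity of these inequalities follows from the known product bounds. Their sufficiency is new, and it shows that the positive results above are the only ones of their kind.

Our starting point is the principle behind Causey's coloring lemmas \cite[Section 3]{C1}: a tree of order $\zeta\xi$ can be cut into blocks of order $\zeta$ which are themselves arranged in a tree of order $\xi$. In \cite[Section 8]{C1} this gives upper estimates for the Bourgain indices of $X$, because either some block survives in $X/Y$, or every block yields a vector close to $Y$. We use the same decomposition as a construction. We build $X$ on a tree of order $\zeta\xi$ and let $Y$ be spanned by the roots of the blocks. Then $Y$ sees only the tree of order $\xi$. The main point is that $Y$ can be used to cancel all interaction between successive blocks, so that $X/Y$ sees only the order $\zeta$. The norms we use are weighted relatives of James's tree norm \cite{J} and of the $\ell_2$ Baire sums of Argyros and Dodos \cite{AD}. The cancellation borrows the distinction between heavy and light edges from Sleator and Tarjan \cite{ST}.

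Section 2 fixes notation for ordinals, trees, and the Szlenk derivation. Section 3 contains the product estimates. In Section 4 we define our spaces and compute their indices by means of Hessenberg sums. In Section 5 we identify the subspace and the quotient and prove the main theorem. Section 6 treats $C(K)$ spaces, with consequences for the Bourgain $\ell_1$ index and the $w^*$-dentability index.

\section{Ordinals, trees, and derivations}

All Banach spaces are real and all subspaces are closed. A property is a \emph{three-space property} if $X$ has it whenever $Y$ and $X/Y$ have it for some subspace $Y$ of $X$.

\subsection{Ordinal arithmetic}

The ordinals $\omega^\delta$ are called \emph{gamma numbers}. An ordinal $\xi>0$ is a gamma number if and only if $a+a<\xi$ for all $a<\xi$, and in that case $a+\xi=\xi$ for all $a<\xi$. We write $\oplus$ for the Hessenberg sum. It is strictly increasing in each argument, and a Hessenberg sum of finitely many ordinals less than $\omega^\kappa$ is less than $\omega^\kappa$.

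Given $\xi,\delta\in\ord$, division with remainder gives a unique representation
$$\xi=\omega^\delta q_\delta(\xi)+\rem_\delta(\xi),\qquad \rem_\delta(\xi)<\omega^\delta.$$
The function $q_\delta$ is non-decreasing, and $\rem_\delta$ is strictly increasing on each set on which $q_\delta$ is constant.

For $\alpha,\beta\geqslant 1$, we put
$$\alpha*\beta=\sup_{a<\alpha}\,(a+\beta).$$
We let $\Lambda$ consist of all successor ordinals, together with those limit ordinals of countable cofinality which are not of the form $\omega^\delta$ with $\delta$ a limit ordinal.

Suppose $(\mu_n)_{n\geqslant 0}$ is a strictly increasing sequence of ordinals, and write $\mu_n=\mu_{n-1}+\sigma_n$. We call $\sup_n\sigma_n$ the \emph{step} of the sequence. The step is at most $\sup_n\mu_n$, and $(a+\mu_n)$ has the same step as $(\mu_n)$.

\begin{proposition}\label{ordinals}
\begin{enumerate}[(i)]
\item For all $\delta,\eta\in\ord$, $q_{\delta+\eta}=q_\eta\circ q_\delta$.
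\item If $\alpha*\beta>\alpha$, then $\alpha*\beta=a+\beta$ for some $a<\alpha$.
\item Every limit ordinal $\mu\in\Lambda$ is the supremum of a strictly increasing sequence whose step is less than $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\xi=\omega^\delta q+r$ and $q=\omega^\eta q'+r'$ with $r<\omega^\delta$ and $r'<\omega^\eta$, then $\xi=\omega^{\delta+\eta}q'+(\omega^\delta r'+r)$ and $\omega^\delta r'+r<\omega^{\delta+\eta}$.

(ii) Fix $a_0<\alpha$ with $a_0+\beta>\alpha$, and let $\omega^\delta n$ be the leading term of the Cantor normal form of $\beta$. Each $a\in[a_0,\alpha)$ equals $a_0+x$ for some $x<\beta$. Writing $x=\omega^\delta k+x'$ with $k\leqslant n$ and $x'<\omega^\delta$, we get $a+\beta=a_0+\omega^\delta k+\beta$. So the non-decreasing function $a\mapsto a+\beta$ takes finitely many values on $[a_0,\alpha)$.

(iii) Write $\mu=\mu'+\omega^\delta$, where $\mu'=0$ or $\mu'\geqslant\omega^\delta$. If $\mu'=0$, then $\delta=\delta'+1$ for some $\delta'$, and we take $\mu_n=\omega^{\delta'}n$. Otherwise, any strictly increasing sequence in $[\mu',\mu)$ with supremum $\mu$ has step at most $\omega^\delta<\mu$.
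\end{proof}

\subsection{Trees and their blocks}

A \emph{ranked tree} is a partially ordered set $(T,\preceq)$ together with a function $\rho:T\to\ord$ such that $\{u:u\preceq t\}$ is a finite chain for each $t$, and $\rho(u)>\rho(t)$ whenever $u\prec t$. Every chain in a ranked tree is finite. If $t$ is not minimal, $t^-$ denotes its immediate predecessor.

For $\xi>0$, we let $\ttt_\xi$ be the set of non-empty finite sequences
$$t=\bigl((\xi_1,n_1),\ldots,(\xi_k,n_k)\bigr),\qquad \xi>\xi_1>\cdots>\xi_k,\quad n_i\in\nn,$$
ordered by extension and ranked by $\rho(t)=\xi_k$. This is an infinitely branching version of the minimal tree of order $\xi$ from \cite{C1}. It is countable when $\xi$ is countable.

A \emph{segment} is a set $I=[u,t]=\{v:u\preceq v\preceq t\}$ with $u\preceq t$. A segment $J$ is an \emph{end extension} of $I$ if $I\subset J$ and $\min I=\min J$. Two segments are \emph{incomparable} if no member of one is comparable to a member of the other. This happens exactly when their minima are incomparable. The \emph{width} of $I=[u,t]$ is
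$$d(I)=\min\{\delta: q_\delta(\rho(u))=q_\delta(\rho(t))\}.$$
By Proposition \ref{ordinals}(i), $d(I)\leqslant\delta$ if and only if $q_\delta\circ\rho$ is constant on $I$. In particular, singletons have width $0$, and $d(I)\leqslant d(J)$ when $I\subset J$.

Fix $a\in\ord$. Cutting $T$ wherever $q_a\circ\rho$ drops divides it into blocks, each of order at most $\omega^a$. The set of roots of these blocks is
$$R_a=\{t\in T: t\text{ is minimal, or }q_a(\rho(t))<q_a(\rho(t^-))\}.$$
With the inherited order and the rank function $q_a\circ\rho$, the set $R_a$ is again a ranked tree. We denote the width of its segments by $d_a$.

\begin{proposition}\label{blocks}
\begin{enumerate}[(i)]
\item A segment $I$ of $T$ has $d(I)\leqslant a$ if and only if $I\cap R_a\subset\{\min I\}$.
\item If $r\prec r'$ lie in $R_a$, then $d([r,r'])=a+d_a([r,r']\cap R_a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
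Along a segment, $q_a\circ\rho$ drops exactly on entering a member of $R_a$. This gives (i). It also shows that $d([r,r'])>a$ in (ii), and the formula follows from $q_{a+\eta}=q_\eta\circ q_a$.
\end{proof}

\subsection{The Szlenk derivation}

Let $K\subset X^*$ be $w^*$-compact and let $\varepsilon>0$. We obtain $s_\varepsilon(K)$ by removing from $K$ all relatively $w^*$-open subsets of norm diameter at most $\varepsilon$. We put $s^0_\varepsilon(K)=K$ and $s_\varepsilon^{\xi+1}(K)=s_\varepsilon(s_\varepsilon^\xi(K))$, and we take intersections at limit ordinals. Then $\Sz(K,\varepsilon)$ is the least $\xi$ with $s_\varepsilon^\xi(K)=\varnothing$, or $\infty$ if there is none, and $\Sz(K)=\sup_{\varepsilon>0}\Sz(K,\varepsilon)$. For $K=B_{X^*}$ we write $\Sz(X,\varepsilon)$ and $\Sz(X)$. By compactness, $\Sz(X,\varepsilon)$ is never a limit ordinal.

The derivation is monotone in $K$. It is also local: a straightforward induction shows that for $w^*$-open $V$,
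\begin{equation}\label{local}
V\cap s_\varepsilon^\xi(K)\subset s_\varepsilon^\xi\bigl(K\cap\overline{V}^{w^*}\bigr).
\end{equation}

We use the following known results. Parts (i) and (ii) can be found in \cite[Proposition 1.5]{Br} and \cite{L2}. Part (iii) is Causey's convex hull theorem \cite{C3}; see also \cite{LPR}.

\begin{theorem}\label{facts}
\begin{enumerate}[(i)]
\item $\Sz(X)$ is either $\infty$ or a gamma number, and it equals $1$ exactly when $X$ is finite dimensional.
\item If $Y$ is isomorphic to a subspace or a quotient of $X$, then $\Sz(Y)\leqslant\Sz(X)$. Moreover, $\Sz(Y\oplus Z)=\max\{\Sz(Y),\Sz(Z)\}$.
\item If $K\subset X^*$ is $w^*$-compact and $\Sz(K)\leqslant\omega^\xi$, then the $w^*$-closed convex hull of $K$ has Szlenk index at most $\omega^\xi$.
\end{enumerate}
\end{theorem}

\section{Product estimates}

The results of this section are known in substance. We include the short proofs in order to have the estimates in exactly the form we need. The first lemma is a dual form of the product principle described in the introduction.

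\begin{lemma}\label{product}
Let $\pi:X^*\to Y^*$ be a $w^*$-$w^*$ continuous operator with $\|\pi\|\leqslant 1$. Suppose that $s_\varepsilon^\zeta(A)=\varnothing$ for every $w^*$-compact $A\subset B_{X^*}$ with $\diam\pi(A)\leqslant\delta$. Then $\Sz(X,\varepsilon)\leqslant\zeta\Sz(Y,\delta)$.
\end{lemma}

\begin{proof}
We show by induction on $\eta$ that $\pi(s_\varepsilon^{\zeta\eta}(B_{X^*}))\subset s_\delta^\eta(B_{Y^*})$. The base and limit cases are clear. Let $A=s_\varepsilon^{\zeta\eta}(B_{X^*})$ and $D=s_\delta^\eta(B_{Y^*})$, and assume $\pi(A)\subset D$. Suppose $x^*\in A$ and $\pi x^*\notin s_\delta(D)$. Choose a $w^*$-open set $W\ni\pi x^*$ with $\diam(D\cap\overline{W}^{w^*})\leqslant\delta$, and put $V=\pi^{-1}(W)$. The hypothesis applies to $A\cap\overline{V}^{w^*}$, so \eqref{local} gives $x^*\notin s_\varepsilon^\zeta(A)=s_\varepsilon^{\zeta(\eta+1)}(B_{X^*})$.
\end{proof}

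Part (i) of the next proposition is, apart from the constant, the estimate of \cite{BL}. Part (iii) is from \cite{C3}.

\begin{proposition}\label{upper}
Let $Y$ be a subspace of $X$.
\begin{enumerate}[(i)]
\item For $0<\delta\leqslant 1$, $\Sz(X,10\delta)\leqslant\Sz(X/Y,\delta)\Sz(Y,\delta)$.
\item If $\Sz(X/Y)=\omega^\alpha$ and $\Sz(Y)=\omega^\beta$ with $\alpha,\beta\geqslant 1$, then $\Sz(X)\leqslant\omega^{\alpha*\beta}$.
\item If $\Sz(X)=\omega^\gamma$ with $\gamma\geqslant1$, then $\gamma\in\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We first claim that for $w^*$-compact $C\subset X^*$ and all $\eta$,
\begin{equation}\label{perturb}
s_{10\delta}^\eta(C+\delta B_{X^*})\subset s_{3\delta}^\eta(C)+\delta B_{X^*}.
\end{equation}
If $x^*\in s_{10\delta}(C+\delta B_{X^*})$, then $x^*$ is the $w^*$-limit of a net $(c_i^*+b_i^*)$ with $c_i^*\in C$, $\|b_i^*\|\leqslant\delta$, and $\|c_i^*+b_i^*-x^*\|>5\delta$. Pass to a subnet along which $c_i^*\to c^*$ and $b_i^*\to b^*$. Then $\|c_i^*-c^*\|>3\delta$, so $c^*\in s_{3\delta}(C)$. This proves \eqref{perturb} for $\eta=1$. The general case follows by induction, using compactness at limit ordinals.

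We may assume that $\zeta=\Sz(X/Y,\delta)$ is an ordinal. Let $\pi:X^*\to Y^*$ be the restriction map. Suppose $A\subset B_{X^*}$ is $w^*$-compact, $x_0^*\in A$, and $\diam\pi(A)\leqslant\delta$. For $x^*\in A$, the Hahn-Banach theorem gives $u^*\in\delta B_{X^*}$ with $x^*-x_0^*-u^*\in Y^\perp$. Hence $A\subset C+\delta B_{X^*}$, where $C=x_0^*+3B_{Y^\perp}$. Since $Y^\perp=(X/Y)^*$, we have $s_{3\delta}^\zeta(C)=\varnothing$, and \eqref{perturb} yields $s_{10\delta}^\zeta(A)=\varnothing$. Now apply Lemma \ref{product}.

(ii) The $\delta$-indices are not limit ordinals. So there are $a<\alpha$, $b<\beta$, and $k\in\nn$ with $\Sz(X/Y,\delta)\leqslant\omega^ak$ and $\Sz(Y,\delta)\leqslant\omega^bk$. By (i), $\Sz(X,10\delta)<\omega^{a+b+1}\leqslant\omega^{a+\beta}$.

(iii) Suppose $\gamma$ is a limit ordinal. The ordinals $\Sz(X,2^{-n})$ are less than $\omega^\gamma$ and have supremum $\omega^\gamma$, so $\gamma$ has countable cofinality. A set of diameter at most $\delta$ lies in a translate of $\delta B_{X^*}$. Thus Lemma \ref{product}, with $\pi$ the identity, gives $\Sz(X,\varepsilon\delta)\leqslant\Sz(X,\varepsilon)\Sz(X,\delta)$. If $\gamma=\omega^\eta$ with $\eta$ a limit ordinal, then $\Sz(X,1/2)<\omega^{\omega^{\eta'}}$ for some $\eta'<\eta$. It follows that $\Sz(X,2^{-n})\leqslant\Sz(X,1/2)^n<\omega^{\omega^{\eta'}}$ for all $n$, a contradiction.
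\end{proof}

\section{Spaces determined by segments}

\subsection{Weights and norms}

A \emph{weight} is a non-increasing function $w:\ord\to[0,1]$ with $w(0)=1$. For a segment $I$ of a ranked tree $T$, we write $w(I)=w(d(I))$. Thus $w(I)\geqslant w(J)$ when $I\subset J$. For $x\in c_{00}(T)$, we write $x(I)=\sum_{t\in I}x(t)$. For $p\in\{2,\infty\}$, we let $X_p(T,w)$ be the completion of $c_{00}(T)$ under the norm
$$\|x\|=\sup\Bigl\{\bigl\|\bigl(w(I_i)x(I_i)\bigr)_{i=1}^n\bigr\|_{\ell_p^n}: I_1,\ldots,I_n\text{ pairwise incomparable segments}\Bigr\}.$$
The unit vectors $e_t$ have norm $1$. The case $p=\infty$ is needed only for Section 6.

Two kinds of weights will be used. The first is the indicator $1_{[0,b]}$. The second is associated with a strictly increasing sequence $(\mu_n)_{n\geqslant0}$ with supremum $\mu$. It is given by $w(\delta)=0$ for $\delta\geqslant\mu$, and
$$w(\delta)=\frac1{n!}\quad\text{for }\delta<\mu,\text{ where $n$ is least with }\delta\leqslant\mu_n.$$

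\begin{proposition}\label{reflexive}
The space $X_2(T,w)$ is reflexive.
\end{proposition}

\begin{proof}
Let $X_t$ be the closed span of $\{e_u:u\succeq t\}$, and let $(t_j)$ be a family of pairwise incomparable nodes. A segment meets at most one of the sets $\{u:u\succeq t_j\}$, and intersecting it with that set does not lower its weight. Hence the closed span of the spaces $X_{t_j}$ is isometrically their $\ell_2$ sum. In particular, the $\ell_2$ sum of the spaces $X_u$ with $u^-=t$ has codimension one in $X_t$. By induction on $\rho(t)$, every $X_t$ is reflexive. The whole space is the $\ell_2$ sum of the spaces $X_t$ with $t$ minimal.
\end{proof}

The goal of this section is the following.

\begin{theorem}\label{index}
Let $T$ be a ranked tree and let $w$ be a weight.
\begin{enumerate}[(i)]
\item If $w(\delta)=0$ for all $\delta>b$, then $\Sz(X_2(T,w))\leqslant\omega^{b+1}$.
\item If $w$ is associated with a sequence which has supremum $\mu$ and step less than $\mu$, then $\Sz(X_2(T,w))\leqslant\omega^\mu$.
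\item If $w(c)>0$ and $\xi\geqslant\omega^c$, then $\Sz(X_2(\ttt_\xi,w))\geqslant\omega^{c+1}$.
\end{enumerate}
\end{theorem}

Combining this with Proposition \ref{ordinals}(iii), we obtain a reflexive space of each possible index. The existence of spaces with prescribed index is known \cite{C3,CL}.

\begin{corollary}\label{prescribed}
For each $\gamma\in\Lambda$ there is a reflexive space $U_\gamma$ with $\Sz(U_\gamma)=\omega^\gamma$, which is separable if $\gamma$ is countable.
\end{corollary}

\begin{proof}
Take $U_\gamma=X_2(\ttt_{\omega^\gamma},w)$. If $\gamma=c+1$, let $w=1_{[0,c]}$. Otherwise let $w$ be associated with a sequence with supremum $\gamma$ and step less than $\gamma$.
\end{proof}

\subsection{A sum estimate}

In this subsection, $X=X_2(T,w)$. We identify $f\in X^*$ with the function $t\mapsto f(e_t)$. On bounded sets, the $w^*$-topology is then the topology of pointwise convergence.

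Consider functions $f=\sum_i\lambda_i1_{I_i}$, where $(I_i)$ is a countable, possibly empty, family of pairwise incomparable segments of positive weight and each $\lambda_i\neq0$. The $I_i$ are the maximal chains in $\supp f$, so they are determined by $f$. We call them the segments of $f$, and we put
$$m(f)=\sum_i\frac{\lambda_i^2}{w(I_i)^2}.$$
By the Cauchy-Schwarz inequality,
\begin{equation}\label{mass}
\|f\|_{X^*}\leqslant m(f)^{1/2}.
\end{equation}
Let $K$ be the set of all such $f$ with $m(f)\leqslant1$. This set is symmetric and $1$-norming, so its $w^*$-closed convex hull is $B_{X^*}$.

\begin{lemma}\label{compact}
For each $r\leqslant1$, the set $\{f\in K:m(f)\leqslant r\}$ is $w^*$-compact.
\end{lemma}

\begin{proof}
Let a net $(f_\nu)$ in this set converge pointwise to $f$. Any finite subset of $\supp f$ is eventually contained in $\supp f_\nu$. It follows that comparability is an equivalence relation on $\supp f$, and that $f$ is constant on $[u,t]$ whenever $u\prec t$ lie in $\supp f$. Since chains are finite, the equivalence classes are pairwise incomparable segments on which $f$ is constant.

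Let $I_1,\ldots,I_n$ be distinct classes, and pick $t_i\in I_i$. Eventually these classes are contained in distinct segments of $f_\nu$. Hence $w(I_i)>0$ and, eventually, $\sum_{i=1}^nf_\nu(t_i)^2/w(I_i)^2\leqslant r$. Passing to the limit, we see that there are countably many classes and that $m(f)\leqslant r$.
\end{proof}

A functional in $K$ can move a fixed distance in norm, while staying $w^*$-close, in two ways: it can gain mass, or its segments can grow. The first can happen only finitely many times. The next lemma controls the second by a Hessenberg sum.

\begin{lemma}\label{sum}
Fix $\varepsilon\in(0,1)$ and $\kappa\in\ord$. Suppose that for each $\tau>0$ there is a function $\phi$ from the segments of weight at least $\tau$ into $[0,\omega^\kappa)$ with the following property. Whenever $J$ is a proper end extension of $I$ and $w(J)\geqslant\tau$, either
\begin{enumerate}[(a)]
\item $\phi(J)<\phi(I)$, or
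\item $\phi(J)=\phi(I)$ and $w(J)\leqslant\varepsilon\, w(J\setminus I)$.
\end{enumerate}
Then $\Sz(K,8\varepsilon)<\omega^{\kappa+1}$.
\end{lemma}

\begin{proof}
Let $K_j=\{f\in K:m(f)\leqslant1-j\varepsilon^2\}$. Then $K_0=K$, and $K_j=\varnothing$ for $j>\varepsilon^{-2}$. It therefore suffices to prove that $s_{8\varepsilon}^{\omega^\kappa}(K_j)\subset K_{j+1}$ for each $j$.

Fix $f\in K_j\setminus K_{j+1}$. Choose finitely many segments $I_1,\ldots,I_n$ of $f$, possibly none, with coefficients $\lambda_1,\ldots,\lambda_n$ such that
$$\sum_{i=1}^n\frac{\lambda_i^2}{w(I_i)^2}>1-(j+1)\varepsilon^2.$$
Fix $\tau>0$ with $|\lambda_i|\geqslant2\tau$ for all $i$, and let $\phi$ correspond to $\tau$. Let $F$ consist of the members of the $I_i$ and the immediate predecessors of their minima, where these exist. Note that $f$ vanishes at these predecessors. For $0<\nu<\tau$, let
$$A=\{g\in K_j:|g(t)-f(t)|\leqslant\nu\text{ for all }t\in F\}.$$
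For $g\in A$ we have $|g|>\tau$ on $I_i$, while $|g|<\tau$ at the immediate predecessor of $\min I_i$. So some segment $I_i(g)$ of $g$ is an end extension of $I_i$, and these segments are distinct for distinct $i$. Let $\lambda_i(g)$ be the corresponding coefficient. Since $m(g)\leqslant1$, we have $w(I_i(g))\geqslant|\lambda_i(g)|>\tau$. By taking $\nu$ small, we ensure that for all $g\in A$,
$$\sum_{i=1}^n\frac{\lambda_i(g)^2}{w(I_i(g))^2}\geqslant\sum_{i=1}^n\frac{\lambda_i(g)^2}{w(I_i)^2}>1-(j+1)\varepsilon^2.$$
The remainder $g'=g-\sum_{i=1}^n\lambda_i(g)1_{I_i(g)}$ then satisfies $m(g')\leqslant\varepsilon^2$, so $\|g'\|\leqslant\varepsilon$. Define
$$\Phi(g)=\phi(I_1(g))\oplus\cdots\oplus\phi(I_n(g))<\omega^\kappa,$$
with $\Phi=0$ if $n=0$.

We claim that each $g\in A$ has a relative $w^*$-neighborhood $W$ in $A$ such that every $h\in W$ satisfies
\begin{equation}\label{potential}
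\Phi(h)\leqslant\Phi(g),\qquad\text{and}\qquad\|h-g\|\leqslant4\varepsilon\ \text{ if }\Phi(h)=\Phi(g).
\end{equation}
Choose $W$ so that each $h\in W$ is non-zero on every $I_i(g)$ and satisfies $\sum_i|\lambda_i(h)-\lambda_i(g)|\leqslant\varepsilon\tau$. Then $I_i(h)$ is an end extension of $I_i(g)$, so $\phi(I_i(h))\leqslant\phi(I_i(g))$ for every $i$. This gives $\Phi(h)\leqslant\Phi(g)$. If equality holds, it holds in every summand. In that case (b) gives $w(I_i(h))\leqslant\varepsilon w(D_i)$ whenever $D_i=I_i(h)\setminus I_i(g)$ is non-empty. The non-empty $D_i$ are pairwise incomparable segments, so \eqref{mass} yields
$$\Bigl\|\sum_{i=1}^n\lambda_i(h)1_{D_i}\Bigr\|\leqslant\varepsilon\Bigl(\sum_{i=1}^n\frac{\lambda_i(h)^2}{w(I_i(h))^2}\Bigr)^{1/2}\leqslant\varepsilon.$$
Also $\|1_{I_i(g)}\|\leqslant1/\tau$. Therefore each of the four terms in
$$h-g=h'-g'+\sum_{i=1}^n(\lambda_i(h)-\lambda_i(g))1_{I_i(g)}+\sum_{i=1}^n\lambda_i(h)1_{D_i}$$
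has norm at most $\varepsilon$, and the claim follows.

We now show by induction on $\eta$ that $\Phi\geqslant\eta$ on $s_{8\varepsilon}^\eta(A)$. The base and limit cases are immediate. Suppose the assertion holds for $\eta$, and let $g\in s_{8\varepsilon}^\eta(A)$ have $\Phi(g)=\eta$. By \eqref{potential}, $\Phi=\eta$ throughout $W\cap s_{8\varepsilon}^\eta(A)$, and this set has diameter at most $8\varepsilon$. Thus $g\notin s_{8\varepsilon}^{\eta+1}(A)$, which completes the induction.

Since $\Phi<\omega^\kappa$, we conclude that $s_{8\varepsilon}^{\omega^\kappa}(A)=\varnothing$. By \eqref{local}, $f\notin s_{8\varepsilon}^{\omega^\kappa}(K_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
By Theorem \ref{facts}(iii), it is enough in (i) and (ii) to prove the stated bound for $\Sz(K)$.

(i) Let $\phi(I)=\rem_b(\rho(\max I))<\omega^b$. If $J$ has positive weight, then $q_b\circ\rho$ is constant on $J$. So $\phi(J)<\phi(I)$ whenever $J$ is a proper end extension of $I$. Lemma \ref{sum} applies with $\kappa=b$ for every $\varepsilon$, and $\Sz(K)\leqslant\omega^{b+1}$.

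(ii) Let the sequence be $(\mu_n)$, with $\mu_n=\mu_{n-1}+\sigma_n$ and step $\sigma<\mu$. Fix $\varepsilon\in(0,1)$ and an integer $n_0\geqslant1/\varepsilon$, and put $\kappa_0=\max\{\mu_{n_0},\sigma\}<\mu$. For a segment $I$ of positive weight, let $n(I)$ be the least $n$ with $d(I)\leqslant\mu_n$. With $n=n(I)$ and $t=\max I$, define
$$\psi(I)=\begin{cases}\rem_{\mu_n}(\rho(t))&\text{if }n\leqslant n_0,\\ \rem_{\sigma_n}\bigl(q_{\mu_{n-1}}(\rho(t))\bigr)&\text{if }n>n_0.\end{cases}$$
In both cases $\psi(I)<\omega^{\kappa_0}$. Given $\tau>0$, choose $M\in\nn$ with $1/M!<\tau$. Every segment $I$ of weight at least $\tau$ has $n(I)<M$, and we let
$$\phi(I)=\omega^{\kappa_0}\bigl(M-n(I)\bigr)+\psi(I)<\omega^{\kappa_0+1}.$$

Let $J$ be a proper end extension of $I$ with $w(J)\geqslant\tau$. If $n(J)>n(I)$, then $\phi(J)<\phi(I)$. Otherwise $n(J)=n(I)=n$, and $q_{\mu_n}\circ\rho$ is constant on $J$. If $n\leqslant n_0$, it follows that $\psi(J)<\psi(I)$. If $n>n_0$, the identity $q_{\mu_n}=q_{\sigma_n}\circ q_{\mu_{n-1}}$ shows that $\psi(J)\leqslant\psi(I)$, with equality only if $q_{\mu_{n-1}}\circ\rho$ is constant on $[\max I,\max J]$. In the case of equality we have $d(J\setminus I)\leqslant\mu_{n-1}$, and so
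$$w(J)=\frac1{n!}\leqslant\frac{\varepsilon}{(n-1)!}\leqslant\varepsilon\,w(J\setminus I).$$
Lemma \ref{sum} now gives $\Sz(K,8\varepsilon)<\omega^{\kappa_0+2}<\omega^\mu$.

(iii) Put $\theta=w(c)$. For $t\in\ttt_{\omega^c}\subset\ttt_\xi$, the segment $\{u:u\preceq t\}$ has width at most $c$, so $f_t=\theta1_{\{u:u\preceq t\}}\in K$. For the empty sequence, put $f_\varnothing=0$ and $\rho(\varnothing)=\omega^c$. If $\eta<\rho(t)$, the functionals $f_{t\cat(\eta,n)}$ converge $w^*$ to $f_t$ as $n\to\infty$ and stay at distance at least $\theta$ from it. By induction on $\rho(t)$, we get $f_t\in s_{\theta/2}^{\rho(t)}(K)$. Taking $t=\varnothing$ shows that the Szlenk index of the space exceeds $\omega^c$. By Theorem \ref{facts}(i), it is at least $\omega^{c+1}$.
\end{proof}

\section{The three-space problem}

We can now state the main result.

\begin{theorem}\label{main}
For ordinals $\alpha,\beta,\gamma\geqslant1$, the following are equivalent.
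\begin{enumerate}[(i)]
\item There are a Banach space $X$ and a subspace $Y$ with $\Sz(X/Y)=\omega^\alpha$, $\Sz(Y)=\omega^\beta$, and $\Sz(X)=\omega^\gamma$.
\item There are such spaces with $X$ reflexive, and with $X$ separable if $\gamma$ is countable.
\item $\alpha,\beta,\gamma\in\Lambda$ and $\max\{\alpha,\beta\}\leqslant\gamma\leqslant\alpha*\beta$.
\end{enumerate}
\end{theorem}

The remaining cases are trivial. If $Y$ or $X/Y$ is finite dimensional, then $X\simeq Y\oplus X/Y$. If $Y$ or $X/Y$ has index $\infty$, so does $X$.

\begin{corollary}\label{threespace}
The condition $\Sz(\cdot)\leqslant\omega^\xi$ is a three-space property if and only if $\xi$ is $0$ or a gamma number. For every other $\xi$, there is a reflexive counterexample, which is separable if $\xi$ is countable.
\end{corollary}

\begin{proof}
The case $\xi=0$ is clear. If $\xi$ is a gamma number and $1\leqslant\alpha,\beta\leqslant\xi$, then $\alpha*\beta\leqslant\xi$, and Proposition \ref{upper}(ii) applies. For any other $\xi$, choose $a<\xi$ with $a+a\geqslant\xi$, and apply Theorem \ref{main} with $\alpha=\beta=a+1$ and $\gamma=a+a+1$.
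\end{proof}

Lancien, Proch\'azka, and Raja \cite{LPR} proved that for countable $\xi$, a separable space has index at most $\omega^{\xi+1}$ if and only if it admits an equivalent norm whose dual is $\omega^\xi$-UKK$^*$. For $\xi=0$, the existence of such a norm is a three-space property by \cite{BL}. Corollary \ref{threespace} shows that it is not a three-space property for any countable $\xi\geqslant1$.

\subsection{Cutting the tree}

The next result separates the two factors in the order of a tree. The subspace is built on the tree of roots, while the quotient involves only segments lying in a single block.

\begin{theorem}\label{cut}
Let $T$ be a ranked tree, $p\in\{2,\infty\}$, and $a\in\ord$. Let $w$ be a weight with $w(a)=1$. Put $R=R_a$ and $X=X_p(T,w)$, and let $Y\subset X$ be the closed span of $\{e_r:r\in R\}$.
\begin{enumerate}[(i)]
\item $Y$ is isometric to $X_p(R,v)$, where $v(\eta)=w(a+\eta)$.
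\item $X/Y$ is $6$-isomorphic to the closed span of $\{e_t:t\in T\setminus R\}$ in $X_p(T,1_{[0,a]})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{blocks}(ii), we have $w([r,r'])=v([r,r']\cap R)$ for $r\prec r'$ in $R$. This also holds for $r=r'$, when both sides equal $1$. In computing the norm of $y\in c_{00}(R)$, we may discard the segments which miss $R$ and shrink the others until both endpoints lie in $R$. This preserves incomparability, leaves the sums unchanged, and does not lower the weights. Finally, segments with endpoints in $R$ are incomparable in $T$ exactly when their intersections with $R$ are incomparable in $R$.

(ii) Write $|||\cdot|||$ for the norm of $X_p(T,1_{[0,a]})$. The image of $c_{00}(T\setminus R)$ is dense in $X/Y$, so it suffices to prove that for $x\in c_{00}(T\setminus R)$,
\begin{equation}\label{quotient}
|||x|||\leqslant\inf_{y\in c_{00}(R)}\|x+y\|\leqslant6|||x|||.
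\end{equation}

Take pairwise incomparable segments of width at most $a$. By Proposition \ref{blocks}(i), each can meet $R$ only in its minimum. Delete the minima which lie in $R$. The segments that remain have weight $1$ in $X$ and miss $R$, and the sums of $x$ over them are unchanged. This proves the left inequality.

For the right inequality, define
$$N(t)=\sup\bigl\|(x(I_i))_{i=1}^n\bigr\|_{\ell_p^n},$$
where the supremum is over pairwise incomparable segments of width at most $a$ contained in $\{u:u\succeq t\}$. The following properties are immediate.
\begin{enumerate}[(a)]
\item If $t\preceq u$, then $N(u)\leqslant N(t)$. Also, $N(t)=0$ for all but finitely many $t$.
\item If $d(I)\leqslant a$, then $|x(I)|\leqslant N(\min I)$.
\item If $t_1,\ldots,t_n$ are pairwise incomparable, then $\|(N(t_i))_{i=1}^n\|_{\ell_p^n}\leqslant|||x|||$.
\end{enumerate}

For each non-minimal $r\in R$, let $\hat r$ be the largest member of $R$ strictly below $r$, and put $S(r)=x([\hat r,r^-])$. The segment $[\hat r,r^-]$ has width at most $a$, so $|S(r)|\leqslant N(\hat r)$. Call $r$ \emph{heavy} if $N(r)>N(\hat r)/2$, and \emph{light} otherwise. Define
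$$y=-\sum_{r\text{ heavy}}S(r)e_r.$$
By (a), this is a finite sum. Moreover, $|y(r)|\leqslant2N(r)$ for every $r\in R$.

We claim that for every segment $I$,
\begin{equation}\label{telescoping}
|(x+y)(I)|\leqslant6N(\min I).
\end{equation}
Let $t=\min I$. If $I\cap R=\varnothing$, the claim follows from (b). Otherwise, list $I\cap R$ as $r_1\prec\cdots\prec r_k$, and let $I_0$ be the possibly empty part of $I$ strictly below $r_1$. Since $\hat r_j=r_{j-1}$ for $j\geqslant2$,
$$(x+y)(I)=x(I_0)+y(r_1)+\sum_{j=2}^k\bigl(S(r_j)+y(r_j)\bigr)+x([r_k,\max I]).$$
By (a) and (b), the first and last terms each have absolute value at most $N(t)$, and $|y(r_1)|\leqslant2N(t)$. In the sum, the terms with $r_j$ heavy vanish. Let $j_1<\cdots<j_l$ be the remaining indices. The term with index $j_i$ has absolute value at most $N(r_{j_i-1})$. For $i<l$, lightness gives
$$N(r_{j_{i+1}-1})\leqslant N(r_{j_i})\leqslant\tfrac12N(r_{j_i-1}).$$
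So these terms contribute at most $2N(t)$ in total, which proves \eqref{telescoping}.

Incomparable segments have incomparable minima, and all weights are at most $1$. Hence \eqref{telescoping} and (c) give $\|x+y\|\leqslant6|||x|||$, completing the proof of \eqref{quotient}.
\end{proof}

\subsection{Realizing the indices}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i). By Theorem \ref{facts}(ii) and Proposition \ref{upper}, (i) implies (iii). Assume (iii). If $\gamma=\max\{\alpha,\beta\}$, we take $X=U_\alpha\oplus U_\beta$ and $Y=U_\beta$, with the spaces of Corollary \ref{prescribed}.

Suppose $\gamma>\max\{\alpha,\beta\}$. By Proposition \ref{ordinals}(ii), there is $a<\alpha$ with $\gamma\leqslant a+\beta$. Since $a<\gamma$, we can write $\gamma=a+\mu$ with $1\leqslant\mu\leqslant\beta$. We will choose a weight $w$ with $w(a)=1$ and put
$$X_0=X_2(\ttt_{\omega^\gamma},w).$$
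Let $Y_0$ be the subspace given by Theorem \ref{cut}, and let $v(\eta)=w(a+\eta)$. For any such weight, Theorems \ref{cut}(ii) and \ref{index}(i) give
$$\Sz(X_0/Y_0)\leqslant\omega^{a+1}\leqslant\omega^\alpha.$$
It remains to choose $w$ so that $\Sz(X_0)=\omega^\gamma$ and $\Sz(Y_0)\leqslant\omega^\beta$.

If $\mu=b+1$, take $w=1_{[0,a+b]}$. Then $v=1_{[0,b]}$. By Theorems \ref{index} and \ref{cut}(i), $\Sz(X_0)=\omega^{a+b+1}=\omega^\gamma$ and $\Sz(Y_0)\leqslant\omega^{b+1}\leqslant\omega^\beta$.

If $\mu$ is a limit ordinal, it has countable cofinality because $\gamma\in\Lambda$. Choose a strictly increasing sequence $(\mu_n)$ with supremum $\mu$. If $\mu\in\Lambda$, choose it with step less than $\mu$. Let $w$ be associated with $(a+\mu_n)$, so that $w(a)=1$ and $v$ is associated with $(\mu_n)$. The step of $(a+\mu_n)$ is at most $\mu\leqslant\beta<\gamma$. Theorem \ref{index}(ii) and (iii) therefore give $\Sz(X_0)=\omega^\gamma$. If $\mu\in\Lambda$, Theorem \ref{index}(ii) gives $\Sz(Y_0)\leqslant\omega^\mu\leqslant\omega^\beta$. If $\mu\notin\Lambda$, then $\mu<\beta$ because $\beta\in\Lambda$, and Theorem \ref{index}(i) gives $\Sz(Y_0)\leqslant\omega^{\mu+1}\leqslant\omega^\beta$.

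Finally, let
$$X=X_0\oplus U_\alpha\oplus U_\beta,\qquad Y=Y_0\oplus\{0\}\oplus U_\beta.$$
Then $X/Y\simeq(X_0/Y_0)\oplus U_\alpha$. By Theorem \ref{facts}(ii), the indices of $X/Y$, $Y$, and $X$ are $\omega^\alpha$, $\omega^\beta$, and $\omega^\gamma$. The space $X$ is reflexive by Proposition \ref{reflexive}. If $\gamma$ is countable, all the trees involved are countable, and $X$ is separable.
\end{proof}

The subspace and the quotient do not play symmetric roles. If $\Sz(X/Y)=\omega^2$ and $\Sz(Y)=\omega^{\omega+1}$, then $\Sz(X)$ must be $\omega^{\omega+1}$. With the two indices exchanged, $\Sz(X)$ can be $\omega^{\omega+2}$. Also, $1*\beta=\beta$ and $\alpha*1=\alpha$, so the formula for direct sums remains valid whenever $Y$ or $X/Y$ has index $\omega$.

\section{Spaces of continuous functions}

For $a<\omega_1$, let $C_a=C([0,\omega^{\omega^a}])$. By Bessaga and Pe\l czy\'nski \cite{BP}, every $C(K)$ with $K$ countably infinite and compact is isomorphic to exactly one $C_a$. Moreover, $C_a$ is isomorphic to its hyperplanes, and $C_a\oplus C_b\simeq C_{\max\{a,b\}}$. Samuel \cite{Sa} proved that $\Sz(C_a)=\omega^{a+1}$.

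Uncomplemented copies of one $C(K)$ space in another have long been obtained from quotient maps of compact spaces \cite{Am}, and non-trivial twisted sums involving $C_1$ are studied in \cite{CCKY}. We determine exactly when an extension of one of these spaces by another can be isomorphic to a given third.

\begin{theorem}\label{ck}
Let $a,b,c<\omega_1$. The space $C_c$ has a subspace $Y\simeq C_b$ with $C_c/Y\simeq C_a$ if and only if
$$\max\{a,b\}\leqslant c\leqslant a+b.$$
\end{theorem}

Call a countable ranked tree \emph{full of order} $\xi$ if all ranks are less than $\xi$, there are infinitely many minimal nodes of each rank less than $\xi$, and each node $t$ has infinitely many immediate successors of each rank less than $\rho(t)$. We write $\mathbf 1$ for the constant weight $1$. The following representation is standard.

\begin{lemma}\label{full}
If $T$ is full of order $\omega^a$, then $X_\infty(T,\mathbf 1)\simeq C_a$.
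\end{lemma}

\begin{proof}
Let $k_t=1_{\{u:u\preceq t\}}$ and $L=\{0\}\cup\{k_t:t\in T\}\subset\{0,1\}^T$. Since chains are finite, $L$ is compact. Send $x\in c_{00}(T)$ to the function $k\mapsto\sum_tk(t)x(t)$ on $L$. Every segment is an initial segment or a difference of two, so the supremum norm of this function lies between $\|x\|/2$ and $\|x\|$. The vector $e_t$ is sent to the indicator of the clopen set $\{k_u:u\succeq t\}$. These indicators span an algebra which separates points. By the Stone-Weierstrass theorem, $X_\infty(T,\mathbf 1)$ is isomorphic to the hyperplane of functions in $C(L)$ vanishing at $0$.

The set $\{k_u:u\succeq t\}$ is a neighborhood of $k_t$ whose other points come from nodes of smaller rank. Together with fullness, this shows by induction that $k_t$ has Cantor-Bendixson rank $\rho(t)$, and that the derived set of $L$ of order $\omega^a$ is $\{0\}$. By the Mazurkiewicz-Sierpi\'nski theorem, $L$ is homeomorphic to $[0,\omega^{\omega^a}]$.
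\end{proof}

\begin{proof}[Proof of Theorem \ref{ck}]
Necessity follows from Theorem \ref{main}, since $(a+1)*(b+1)=a+b+1$.

For sufficiency, we first treat $c=a+b$. If $a=0$, a direct sum will do, so assume $a\geqslant1$. Apply Theorem \ref{cut} with $T=\ttt_{\omega^{a+b}}$, $p=\infty$, and $w=\mathbf 1$. By Lemma \ref{full}, $X\simeq C_{a+b}$.

The tree $R=R_a$ is full of order $\omega^b$. Indeed, its ranks are less than $\omega^b$, the nodes $((\omega^a\eta,n))$ are minimal of rank $\eta$, and for $r\in R$ and $\eta<q_a(\rho(r))$ the nodes $r\cat(\omega^a\eta,n)$ are immediate successors of $r$ in $R$ of rank $\eta$. Hence $Y\simeq C_b$.

Order $T\setminus R$ by letting $u\trianglelefteq t$ when $u\preceq t$ and $[u,t]\cap R=\varnothing$, and rank it by $\rem_a\circ\rho$. This tree is full of order $\omega^a$. For $\eta<\omega^a$, the nodes $((\eta+1,1),(\eta,n))$ are minimal of rank $\eta$. For $t\in T\setminus R$ and $\eta<\rem_a(\rho(t))$, the nodes $t\cat(\omega^aq_a(\rho(t))+\eta,n)$ are immediate successors of $t$ of rank $\eta$. The segments of this tree are exactly the segments of $T$ which miss $R$. For $p=\infty$ the norm is a supremum over single segments, so the space in Theorem \ref{cut}(ii) is $X_\infty(T\setminus R,\mathbf 1)$. Hence $X/Y\simeq C_a$.

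In general, write $c=a+b'$ with $b'\leqslant b$. Then $C_c$ has a subspace isomorphic to $C_{b'}$ with quotient isomorphic to $C_a$. Add $C_b$ as a direct summand to both the space and the subspace, and note that $C_c\oplus C_b\simeq C_c$ and $C_{b'}\oplus C_b\simeq C_b$.
\end{proof}

We finish with two other indices. Let $I_1$ denote the Bourgain $\ell_1$ index and $\Dz$ the $w^*$-dentability index. For $1\leqslant a<\omega_1$,
$$I_1(C_a)=\Dz(C_a)=\omega^{1+a+1},$$
by the results of Alspach, Judd, and Odell \cite{AJO} and of H\'ajek, Lancien, and Proch\'azka \cite{HLP}, respectively. It was shown in \cite[Section 8]{C1} that $I_1(\cdot)\leqslant\omega^\xi$ is a three-space property when $\xi$ is a gamma number. Theorem \ref{ck} gives a converse.

\begin{corollary}
If $3\leqslant\xi<\omega_1$ and $\xi$ is not a gamma number, then neither $I_1(\cdot)\leqslant\omega^\xi$ nor $\Dz(\cdot)\leqslant\omega^\xi$ is a three-space property.
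\end{corollary}

\begin{proof}
If $\xi$ is finite, let $a=\xi-2$. Otherwise choose $a<\xi$ with $a+a\geqslant\xi$, and note that $a$ is infinite. In both cases $1+a+1\leqslant\xi<1+a+a+1$. By Theorem \ref{ck}, $C_{a+a}$ has a subspace $Y$ with $Y\simeq C_{a+a}/Y\simeq C_a$.
\end{proof}

For these two indices, our examples do not decide the case $\xi=2$.

\end{document}
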